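\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}

\title{The varieties of associative algebras with solvable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all varieties of associative algebras over an infinite computable field in which the word problem is solvable. They are the varieties that omit one explicit algebra of triangular matrices, of dimension $11$ in characteristic zero and $8$ in positive characteristic. Hence there is exactly one minimal variety with unsolvable word problem, solvability passes to subvarieties, and it can be recognized from a finite list of identities.

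In particular, the word problem is solvable in the variety generated by $m\times m$ matrices if and only if $m\le 2$, and in the variety defined by the standard identity of degree $m$ if and only if $m\le 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the word problem for associative algebras with a polynomial identity. An algebra is finitely presented in a variety $\V$ if it is given by finitely many generators, finitely many relations and the identities of $\V$. One says that $\V$ has solvable word problem if each such algebra does. Describing the varieties with this property is a central problem in the program surveyed by Kharlampovich and Sapir in \cite{KS}.

Our aim is to solve it for associative algebras over an infinite computable field $k$. The answer involves one algebra $W$, which consists of all matrices over $k$ of the form
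\begin{equation}\label{eq:W}
\begin{pmatrix}
0&*&*&*&*\\ 0&a&*&*&*\\ 0&0&a&*&*\\ 0&0&0&a&*\\ 0&0&0&0&0
\end{pmatrix}
\quad\text{if }\operatorname{char}k=0,
\qquad
\begin{pmatrix}
0&*&*&*\\ 0&*&*&*\\ 0&0&*&*\\ 0&0&0&0
\end{pmatrix}
\quad\text{if }\operatorname{char}k>0.
\end{equation}

\begin{THEOREM}\label{thm:main}
Let $\V$ be a variety of associative algebras over an infinite computable field. The following are equivalent.
\begin{enumerate}
\item $\V$ has solvable word problem.
\item Every algebra in $\V$ that is finitely presented as an associative algebra has solvable word problem.
\item $\V$ does not contain $W$.
\end{enumerate}
\end{THEOREM}

Small varieties of associative algebras with unsolvable word problem were constructed by Mel'nichuk, Sapir and Kharlampovich \cite{MSK,SK}, and Sapir \cite{Sapir} found a minimal one. The implication $(2)\Rightarrow(3)$ follows from their methods, the simulation of Minsky machines and of linear differential equations, and we do not claim it as new. We prove it in Section~\ref{sec:examples} in the form that we need. On the positive side, the word problem is solvable in varieties whose finitely generated algebras are representable by matrices. These were described by Anan'in \cite{Ananin}.

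Our contribution is $(3)\Rightarrow(1)$, which says that there is no other obstruction. It shows that $W$ generates the only minimal variety with unsolvable word problem, and that solvability is inherited by subvarieties. To our knowledge, neither fact was known. The second fails for groups and for Lie algebras, where Kharlampovich \cite{Kh} found arbitrarily long chains of varieties in which solvability and unsolvability alternate. We do not treat finite fields, and our algorithms are allowed to depend on the presentation.

The difficulty in $(3)\Rightarrow(1)$ is that finitely generated algebras in $\V$ may have infinite ascending chains of ideals. An ideal is stable under multiplication at the two ends of a word, and this gives no control over its middle. We construct operators that act in the middle (Definition~\ref{def:D}). They preserve identities, but they do not preserve ideals of relations. The main point is that, when $W\notin\V$, they preserve a smaller ideal, and the quotient of the two ideals is a noetherian bimodule. Making polynomials act on identities through substitutions is a familiar device from the work of Razmyslov, Zubrilin and Kemer, see \cite{KKR}. We also rely on Kemer's representability theorem \cite{Kemer}.

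\subsection{Matrix algebras and identities of low degree}

The identities of $W$ are easy to describe, so Theorem~\ref{thm:main} settles specific cases quickly. Write $UT_m$ for the algebra of upper triangular $m\times m$ matrices, and $s_m$ for the standard polynomial of degree $m$.

\begin{THEOREM}\label{thm:examples}
Let $k$ be an infinite computable field.
\begin{enumerate}
\item The variety defined by $s_m=0$ has solvable word problem if and only if $m\le5$.
\item The variety generated by $M_m(k)$ has solvable word problem if and only if $m\le 2$. For $UT_m$ the condition is $m\le3$.
\item A variety has solvable word problem if it satisfies a nonzero identity of degree at most $4$ in characteristic zero, or at most $5$ in positive characteristic. Both bounds are sharp.
\item There is an algorithm that decides whether the variety defined by a given finite set of identities has solvable word problem.
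\end{enumerate}
\end{THEOREM}

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation and translates the absence of $W$ into conditions on idempotents. Section~\ref{sec:nil} solves the word problem when the commutator ideal is nilpotent. Its definitions and statements are in Section~\ref{sec:defs}, and the proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:matrix} reduces the general case to this one. Section~\ref{sec:examples} contains the algebras with unsolvable word problem and the proof of Theorem~\ref{thm:examples}.

\section{Definitions and notation}\label{sec:notation}

\subsection{Varieties and word problems}

The field $k$ is always infinite and computable. Algebras are associative and need not have a unit. We write $B^1=k\oplus B$ for the result of adjoining a new unit to $B$, even if $B$ has one, and $\var B$ for the variety generated by $B$. Identities have no constant term. A \textbf{unital identity} of a unital algebra is a polynomial, possibly with constant term, that vanishes on it. Since $k$ is infinite, homogeneous components of identities are identities, and identities persist under extension of scalars to any commutative $k$-algebra.

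Let $F=k\langle x_1,\dots,x_n\rangle$ be the free unital algebra, $F_+$ the ideal generated by the $x_j$, and $\fc$ the commutator ideal. Put $R=F/\fc$. Let $T\subseteq F_+$ be the ideal of identities of $\V$ in $n$ variables. The algebras finitely presented in $\V$ are the algebras $F_+/I$, for all $n$, where
\begin{equation}\label{eq:I}
I=T+\sum_{i=1}^q Fg_iF,\qquad g_i\in F_+.
\end{equation}
The word problem is solvable when $I$ is a recursive subset of $F$. Any finite amount of data depending on $I$ may be built into the algorithm.

\begin{theorem}[Kemer \cite{Kemer}]\label{thm:Kemer}
A finitely generated algebra over an infinite field that satisfies a nonzero identity has the same identities as some finite dimensional algebra over that field.
\end{theorem}

If $\V$ satisfies a nonzero identity, we can apply this to $F_+/T$. We obtain a finite dimensional $B\in\V$ whose ideal of identities in $n$ variables is $T$. Evaluation at generic elements of $B$ shows that $T$ is recursive, so $I$ is recursively enumerable.

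Every test in our algorithms will be of the following kind.

\begin{lemma}\label{lem:elim}
Let $C'\to C$ be a homomorphism of finitely generated commutative unital $k$-algebras. Let $Y$ be a finitely generated $C$-module and $U\subseteq Y$ a finitely generated $C'$-submodule. It is decidable whether an element of $Y$, given as a $C$-linear combination of fixed generators, lies in $U$.
\end{lemma}

\begin{proof}
We may assume that $C'$ is a polynomial ring and that $C$ is a polynomial ring over $C'$. Fix a finite presentation of $Y$ and generators $u_1,\dots,u_m$ of $U$. Given $y$, compute the module of relations among $y,u_1,\dots,u_m$ in $C^{m+1}$, and intersect it with $(C')^{m+1}$. Then $y\in U$ if and only if the first coordinates of this intersection generate the unit ideal of $C'$. All these steps are standard Gr\"obner basis computations \cite[Chapter 15]{Eisenbud}.
\end{proof}

\subsection{The identities of $W$}

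Let $W_\circ$ be the middle block of $W$, obtained by deleting the first and last rows and columns in \eqref{eq:W}. It is a noncommutative unital algebra. A polynomial with no terms of degree less than $2$ can be written uniquely as $f=\sum_{i,j}x_if_{ij}x_j$.

\begin{lemma}\label{lem:corner}
Let $e$ be an idempotent of an algebra $B$, and consider the ideal
\[
K_e=\{z\in eBe:(1-e)B^1zB^1(1-e)=0\}
\]
of $eBe$. If $f=\sum x_if_{ij}x_j$ is an identity of $B$, then each $f_{ij}$ is a unital identity of $eBe/K_e$.
\end{lemma}

\begin{proof}
Take $c_i\in eBe$, $u\in(1-e)Be$ and $v\in eB(1-e)$. Substitute $x_i\mapsto c_i+\alpha_iu+\beta_iv$, where $\alpha_i,\beta_i$ are commuting indeterminates. The coefficient of $\alpha_i\beta_j$ in $(1-e)f(1-e)$ is $uf_{ij}(c)v$, so this element is zero.
\end{proof}

\begin{lemma}\label{lem:idW}
The identities of $W$ are the polynomials $\sum x_if_{ij}x_j$ in which every $f_{ij}$ is a unital identity of $W_\circ$. They hold in any algebra of block upper triangular matrices with diagonal blocks $(0,A,0)$, provided that the unital algebra $A$ satisfies the unital identities of $W_\circ$.
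\end{lemma}

\begin{proof}
An identity of a nonzero algebra has no linear part. If $e\in W$ is the unit of the middle block, then $K_e=0$, so the identities of $W$ have the stated form by Lemma~\ref{lem:corner}. In a block triangular algebra as in the statement, the first column and the last row vanish. Hence the value of $x_if_{ij}x_j$ involves only the middle block of the value of $f_{ij}$, which is zero. This applies to $W$ itself.
\end{proof}

Recall that a polynomial is \emph{proper} if it is a linear combination of products of iterated commutators of variables. In characteristic zero, the unital identities of an algebra follow from the proper multilinear ones \cite[Section 4.3]{Drensky}. For a noncommutative algebra these have degree at least $3$.

\begin{proposition}\label{prop:idem}
Suppose that $W\notin\var B$.
\begin{enumerate}
\item If $e,e'\in B$ are orthogonal idempotents, then $(1-e-e')B^1eB^1e'B^1(1-e-e')=0$.
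\item If $\operatorname{char}k=0$ and $e\in B$ is an idempotent, then $(1-e)B^1[eBe,eBe]B^1(1-e)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (2) fails, then $eBe/K_e$ is noncommutative. A proper multilinear polynomial of degree at least $3$ vanishes on $W_\circ$, because it is unchanged when scalars are added to its arguments and the radical of $W_\circ$ has cube zero. So $W_\circ$ satisfies the unital identities of $eBe/K_e$. Lemmas~\ref{lem:corner} and~\ref{lem:idW} give $W\in\var B$.

If (1) fails, then $C=(e+e')B(e+e')/K_{e+e'}$ has a nonzero element in $eCe'$. Together with $e$ and $e'$, it spans a unital subalgebra isomorphic to $UT_2$. In characteristic zero this contradicts (2). In positive characteristic $UT_2=W_\circ$, and the same two lemmas give $W\in\var B$.
\end{proof}

\section{Algebras with nilpotent commutator ideal}\label{sec:nil}

\subsection{Notation}

In this section $k$ is algebraically closed, and $B$ is a finite dimensional algebra with radical $J$. We assume that $W\notin\var B$ and that $B/J$ is commutative. Let $T\subseteq F_+$ be the ideal of identities of $B$. Fix $\nu\ge1$ with $J^\nu=0$, so that $\fc^\nu\subseteq T$. Put $\mu=\nu!$, and fix $N\ge2\nu$. If $\operatorname{char}k=p>0$, we take $N$ to be a power of $p$.

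Let $L_d=\fc^d/\fc^{d+1}$. For a subspace $U\subseteq F$, let $\gr^dU\subseteq L_d$ be the image of $U\cap\fc^d$. The $R$-bimodule $L_1$ is generated by the classes of the $[x_i,x_j]$. Right ideals of $F$ are free \cite{Cohn}, so multiplication identifies $\fc\otimes_F\dots\otimes_F\fc$ with $\fc^d$. Therefore
\[
L_d\cong L_1\otimes_R\dots\otimes_RL_1\qquad(d\ge1\text{ factors}).
\]
It follows that $L_d$ is a finitely generated module over
\[
R_d=R^{\otimes(d+1)}=k[x_{j,i}:1\le j\le n,\ 0\le i\le d],
\]
where $x_{j,i}$ inserts $x_j$ after the $i$th factor. The \textbf{outer variables} $x_{j,0}$ and $x_{j,d}$ act by left and right multiplication. For $d=0$ we have $L_0=R_0=R$.

\subsection{Definitions}\label{sec:defs}

We adjoin to $F$ one more free letter $\xi$, which marks the place of a relation. For $\eta\in F\xi F$, we write $\eta(g)$ for the result of substituting $g$ for $\xi$. Let $l,r,\lambda$ be central indeterminates. For $z\in F_+$, define an element $h_z$ and a linear map $\ev_z$ by
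\[
h_z=\bigl(z(z-l)(z-r)\bigr)^N,\qquad \ev_z(w\,l^ar^b)=z^awz^b\quad(w\in k\langle x_1,\dots,x_n,\xi\rangle).
\]
Thus $l$ and $r$ stand for copies of $z$ at the two ends of a word. The factor $h_z$ will select the eigenvalues of $z$ that differ from zero and from those at the ends.

\begin{definition}\label{def:D}
For $1\le j\le n$ and $1\le m\le\nu$, let $\phi_{j,m}$ be the substitution
\[
a\longmapsto a+\lambda\,[a,h_{x_j}^{\mu/m}],\qquad a\in\{x_1,\dots,x_n,\xi\}.
\]
Writing $[\lambda^i]$ for the coefficient of $\lambda^i$, we put
\[
\Psi_j=-\sum_{m=1}^\nu[\lambda^{2m}]\,\phi_{j,m},\qquad D_j=\ev_{x_j}\circ\Psi_j.
\]
Each $D_j$ is a computable linear operator on $F$ and on $F\xi F$.
\end{definition}

A word of length $t$ has \textbf{slots} $0,\dots,t$, where slot $i$ follows the $i$th letter. Consider the homogeneous polynomial of degree $2\mu$
\[
\Pi_t(z_0,\dots,z_t)=-\sum_{m=1}^\nu[\lambda^{2m}]\prod_{i=1}^t\Bigl(1+\lambda\bigl(z_i^{\mu/m}-z_{i-1}^{\mu/m}\bigr)\Bigr).
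\]
Then $\Psi_j$ acts on a word of length $t$ as $\Pi_t$, if $z_i$ is read as insertion of $h_{x_j}$ in slot $i$. The exponents were chosen to give the following property. Let $S\subseteq\{1,\dots,t-1\}$ consist of $s\le\nu$ maximal intervals. Set $z_i=z$ for $i\in S$ and $z_i=0$ otherwise. The product becomes $(1-\lambda^2z^{2\mu/m})^s$, so
\begin{equation}\label{eq:Pi}
\Pi_t=-\sum_{m=1}^\nu(-1)^m\binom sm z^{2\mu}=
\begin{cases}z^{2\mu}&\text{if }S\ne\emptyset,\\0&\text{if }S=\emptyset.\end{cases}
\end{equation}

\begin{definition}\label{def:H}
Let $H\subseteq F\xi F$ be the sub-bimodule generated by the elements
\[
\ev_z(u_1h_zu_2\,\xi\,u_3),\qquad \ev_z(u_1\,\xi\,u_2h_zu_3)\qquad(z\in F_+,\ u_1,u_2,u_3\in F).
\]
\end{definition}

\begin{proposition}\label{prop:D}
The operators $D_j$ and the bimodule $H$ satisfy the following.
\begin{enumerate}
\item Each $D_j$ preserves $T$, $H$ and every $\fc^d$. It acts on $L_d$ as multiplication by an element $\delta_j\in R_d$.
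\item The $F$-bimodule $F\xi F/(H+\fc^\nu\xi F+F\xi\fc^\nu)$ is noetherian.
\item Let $d<\nu$, and let $C_d\subseteq R_d$ be the subalgebra generated by the outer variables and $\delta_1,\dots,\delta_n$. Then $L_d/\gr^dT$ is a finitely generated $C_d$-module.
\item For $\eta\in H$ and $g\in F_+$, we have $D_j(\eta(g))\equiv(D_j\eta)(g)\pmod T$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:nil}
Under the assumptions of this section, every ideal $I$ of the form \eqref{eq:I} is recursive.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:nil}}\label{sec:proofs}

We first explain how to evaluate these expressions in $B$. Let $\rho:F\to B^1$ be a unital homomorphism with $\rho(F_+)\subseteq B$. Let $z\in F_+$ and $y=\rho(z)$. For $\beta\in k$, let $\varepsilon_\beta\in k[y]$ be the spectral idempotent of $y$ at $\beta$. These idempotents are orthogonal, almost all zero, and sum to $1$. For $\beta\neq0$, the idempotent $\varepsilon_\beta$ is a polynomial in $y$ without constant term, so it lies in $B$. Nilpotent elements of $B^1$ lie in $J$, so $(y-\beta)^\nu\varepsilon_\beta=0$.

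Fix $\alpha,\gamma\in k$ and put
\[
E=\sum_{\beta\notin\{0,\alpha,\gamma\}}\varepsilon_\beta\in B,\qquad E'=1-E,\qquad \Lambda=k[l,r]/\bigl((l-\alpha)^\nu,(r-\gamma)^\nu\bigr).
\]
Extend $\rho$ to a map $F[l,r]\to B^1\otimes\Lambda$. There is a well-defined linear map $\tau:B^1\otimes\Lambda\to B^1$ with $\tau(b\,l^ir^j)=\varepsilon_\alpha y^iby^j\varepsilon_\gamma$, and
\begin{equation}\label{eq:tau}
\varepsilon_\alpha\,\rho(\ev_zw)\,\varepsilon_\gamma=\tau(\rho(w))=\tau(E'\rho(w)E')\qquad(w\in F[l,r]).
\end{equation}
Consequently, $\ev_zw\in T$ whenever $E'\rho(w)E'=0$ for all choices of $\rho,\alpha,\gamma$.

\begin{lemma}\label{lem:slide}
The element $h=\rho(h_z)\in B\otimes\Lambda$ satisfies $h=Eh=hE$, and
\[
E'b_1\,hb_2E\,b_3E'=E'b_1\,Eb_2h\,b_3E'\qquad(b_1,b_2,b_3\in B^1\otimes\Lambda).
\]
In particular, $\ev_z(u\,h_z[h_z,w]h_z\,v)\in T$ for all $u,w,v\in F$.
\end{lemma}

\begin{proof}
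The element $(y-l)\varepsilon_\alpha=(y-\alpha)\varepsilon_\alpha-(l-\alpha)\varepsilon_\alpha$ has zero $2\nu$th power, so $h\varepsilon_\alpha=0$. In the same way $h\varepsilon_\gamma=h\varepsilon_0=0$. Hence $h=Eh=hE$.

In characteristic zero, $hb_2E-Eb_2h=[h,Eb_2E]$, and we apply Proposition~\ref{prop:idem}(2) to $E$. In characteristic $p$, we have $y^N=\sum\beta^N\varepsilon_\beta$ and $h=y^N(y^N-l^N)(y^N-r^N)$. Thus $h=\sum c_\beta\varepsilon_\beta$ with $c_\beta\in\Lambda$, and
\[
hb_2E-Eb_2h=\sum(c_\beta-c_{\beta'})\,\varepsilon_\beta b_2\varepsilon_{\beta'},
\]
where the sum is over distinct $\beta,\beta'\notin\{0,\alpha,\gamma\}$. We apply Proposition~\ref{prop:idem}(1) to each pair $\varepsilon_\beta,\varepsilon_{\beta'}$. The last assertion follows from \eqref{eq:tau}.
\end{proof}

Now take $z=x_j$. Let $w=a_1\cdots a_t$ be a word. It may contain $\xi$, provided that a value $\rho(\xi)\in B$ has been chosen. For $S\subseteq\{1,\dots,t-1\}$, put
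\[
w_S=E_0\rho(a_1)E_1\cdots\rho(a_t)E_t,\qquad E_i=\begin{cases}E&i\in S,\\E'&i\notin S.\end{cases}
\]
If $S\neq\emptyset$, let $w_S^*$ be the result of inserting $h^{2\mu}$ in a slot belonging to $S$. By Lemma~\ref{lem:slide}, the choice of slot does not matter.

\begin{lemma}\label{lem:paths}
We have $E'\rho(\Psi_jw)E'=\sum_{S\ne\emptyset}w_S^*$.
\end{lemma}

\begin{proof}
Insert $1=E+E'$ in the slots $1,\dots,t-1$. The left side becomes the sum over all $S$ of the result of applying $\Pi_t$ to $w_S$. By Lemma~\ref{lem:slide}, an insertion of $h$ outside $S$ gives zero, and factors $h$ can be moved freely between the slots of $S$. If $S$ has at most $\nu$ maximal intervals, \eqref{eq:Pi} gives the required term. Otherwise $w_S$ has more than $\nu$ factors in $E'BE\subseteq J$, so it vanishes whatever is inserted in it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
(1) Give $l,r,\lambda$ values in $k$. Then $\phi_{j,m}$ becomes an algebra endomorphism that maps $F_+$ into $F_+$ and $\xi$ into $F\xi F$. Any such endomorphism preserves $T$, $H$ and $\fc^d$. Since $k$ is infinite, the coefficients of $\phi_{j,m}$ with respect to $l,r,\lambda$ preserve them too. They are bimodules, so $D_j$ preserves them.

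The substitution $\phi_{j,m}$ is the identity modulo $\fc$, so it acts on $L_1[l,r,\lambda]$ as a bimodule map. For letters $a,b$, the Jacobi identity gives
\[
\phi_{j,m}[a,b]\equiv[a,b]+\lambda\bigl[[a,b],h_{x_j}^{\mu/m}\bigr]\pmod{\fc^2}.
\]
Taking products of $d$ factors, we see that $D_j$ acts on $L_d$ as
\[
\delta_j=\Pi_d(h_{j,0},\dots,h_{j,d}),\qquad h_{j,i}=\bigl(x_{j,i}(x_{j,i}-x_{j,0})(x_{j,i}-x_{j,d})\bigr)^N.
\]

(2) The bimodule $F\xi F/(\fc^\nu\xi F+F\xi\fc^\nu)$ has a finite filtration with quotients $L_d\otimes_kL_{d'}$, for $d,d'<\nu$. Each is a finitely generated module over $R_d\otimes R_{d'}$. Let $v$ be a variable of this ring, inserting $x_j$ in some position. Let $v'$ and $v''$ be the variables that multiply by $x_j$ on the far left and on the far right. Take $z=x_j$ in Definition~\ref{def:H}, with $u_1,u_2,u_3$ in the powers of $\fc$ determined by $d,d'$ and that position. This shows that the image of $H\cap\fc^d\xi\fc^{d'}$ contains
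\[
\bigl(v(v-v')(v-v'')\bigr)^N(L_d\otimes L_{d'}).
\]
The polynomial here is monic in $v$, unless $v$ is $v'$ or $v''$. So modulo $H$, each step of the filtration is a finitely generated $R$-bimodule, and is therefore noetherian.

(3) Let $\fa\subseteq R_d$ be the ideal generated by the elements $h_{j,i}h_{j,i'}(h_{j,i}-h_{j,i'})$, for all $j$ and $0<i<i'<d$. Apply the last assertion of Lemma~\ref{lem:slide} with $z=x_j$, $u\in\fc^i$, $w\in\fc^{i'-i}$ and $v\in\fc^{d-i'}$. It gives $\fa L_d\subseteq\gr^dT$. Thus it suffices to show that $R_d/\fa$ is finite over $C_d$.

Consider a common zero of $\fa$, the outer variables and the $\delta_j$. For each $j$, the nonzero values among the $h_{j,i}$ are all equal, and $h_{j,0}=h_{j,d}=0$. By \eqref{eq:Pi}, the equation $\delta_j=0$ forces every $h_{j,i}=x_{j,i}^{3N}$ to vanish. So the origin is the only common zero. All the polynomials involved are homogeneous, and finiteness follows from the Nullstellensatz and the graded Nakayama lemma.

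(4) Fix $\rho,\alpha,\gamma$, with $z=x_j$ and $\rho(\xi)=\rho(g)$. Define a second unital homomorphism $\rho':F\to B^1$ by $\rho'(x_i)=E'\rho(x_i)E'$. For $\eta=\sum u\xi v$, write $\rho'(\eta)(b)=\sum\rho'(u)b\rho'(v)$. Put $g^\flat=E'\rho(\Psi_jg)E'$. By Lemma~\ref{lem:paths}, it lies in $E'BEBE'\otimes\Lambda$. We claim that for every $\eta\in F\xi F$,
\begin{equation}\label{eq:error}
E'\rho\bigl(\Psi_j(\eta(g))\bigr)E'=E'\rho\bigl((\Psi_j\eta)(g)\bigr)E'+\rho'(\eta)(g^\flat).
\end{equation}
By linearity we may assume that $\eta=u\xi v$ and that $u,g,v$ are words. Apply Lemma~\ref{lem:paths} to $ugv$. Its slots are the slots of $u\xi v$ together with the slots strictly inside $g$. Consider first the sets $S$ that meet the slots of $u\xi v$ in a given nonempty set $S_0$. We can insert $h^{2\mu}$ in a slot of $S_0$. Summing over the choices inside $g$ then gives $(u\xi v)^*_{S_0}$. The sum over $S_0$ is the first term on the right of \eqref{eq:error}, again by Lemma~\ref{lem:paths}. The remaining sets $S$ lie strictly inside $g$, and they give the second term.

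By \eqref{eq:tau} and \eqref{eq:error}, it remains to prove that $\rho'(\eta)(b)=0$ for $\eta\in H$ and $b\in E'BEBE'$. We may take $\eta$ to be a generator of $H$, say $\eta=\ev_{\tilde z}(u_1h_{\tilde z}u_2\xi u_3)$. Put $c=\rho'(\eta)(b)$ and note that $c=E'cE'$.

Apply the construction preceding Lemma~\ref{lem:slide} to $\rho'$, $\tilde z$ and arbitrary $\tilde\alpha,\tilde\gamma\in k$. We obtain idempotents $\tilde\varepsilon_\beta$ and $\tilde E$. Since $\rho'(\tilde z)\in E'BE'$, they commute with $E$, and $\tilde E$ is orthogonal to $E$. The value of $h_{\tilde z}$ is a multiple of $\tilde E$ by Lemma~\ref{lem:slide}. Hence \eqref{eq:tau}, with $\xi$ evaluated at $b$, gives
\[
\tilde\varepsilon_{\tilde\alpha}\,c\,\tilde\varepsilon_{\tilde\gamma}\in E'\tilde\varepsilon_{\tilde\alpha}\,B^1\tilde EB^1EB^1\,\tilde\varepsilon_{\tilde\gamma}E'.
\]
The idempotents at the two ends are orthogonal to both $\tilde E$ and $E$. So the right side is zero by Proposition~\ref{prop:idem}(1). Summing over $\tilde\alpha$ and $\tilde\gamma$ gives $c=0$. For a generator of the second kind, $E$ and $\tilde E$ occur in the opposite order and the argument is the same.
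\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Consider the recursively enumerable ideal
\[
I_1=T+\sum_{i=1}^q\{\eta(g_i):\eta\in H\}\subseteq I.
\]
By parts (1) and (4) of Proposition~\ref{prop:D}, it is stable under every $D_j$. By part (2) and the inclusion $\fc^\nu\subseteq T$, the bimodule $I/I_1$ is noetherian.

Let $d<\nu$. Then $\gr^dI_1$ is a $C_d$-submodule of $L_d$, and $Y=L_d/\gr^dI_1$ is a finitely generated $C_d$-module by part (3). The subspace $U=\gr^dI/\gr^dI_1$ of $Y$ is a subquotient of the bimodule $I/I_1$. It is therefore finitely generated over the ring of outer variables.

Fix elements of $\fc^d$ whose classes generate $Y$. Given $w\in\fc^d$, we can express its class in terms of them by exhaustive search, since the $D_j$ are computable and $I_1+\fc^{d+1}$ is recursively enumerable. Lemma~\ref{lem:elim} then decides whether the class of $w$ lies in $\gr^dI$. If it does not, then $w\notin I$. If it does, we search for $w'\in I$ with $w-w'\in\fc^{d+1}$, and replace $w$ by $w-w'$. Starting from $d=0$, we either find that $w\notin I$ or arrive in $\fc^\nu\subseteq I$.
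\end{proof}

\section{Algebras with matrix components}\label{sec:matrix}

\subsection{High powers of the commutator ideal}

Let $k$ be algebraically closed, let $B$ be any finite dimensional algebra with $W\notin\var B$, and let $T\subseteq F_+$ be its ideal of identities. Let $J$ be the radical, with $J^\nu=0$. Choose a Wedderburn decomposition
\[
B^1=B_0\oplus B_1\oplus\dots\oplus B_s\oplus J.
\]
Here $B_1,\dots,B_s\subseteq B$ are matrix algebras with units $e_1,\dots,e_s$, and $B_0=ke_0$ with $e_0=1-e_1-\dots-e_s$. Proposition~\ref{prop:idem}(1), applied to two diagonal matrix units, shows that every $B_a$ has size at most $2$. Call $a$ \textbf{large} if $B_a\cong M_2(k)$ and \textbf{small} if $B_a\cong k$.

We state two lemmas and the reduction that they imply, and then prove them in order. The first lemma is Razmyslov's trace absorption argument.

\begin{lemma}\label{lem:trace}
Let $G$ be the unital algebra generated by $n$ generic $2\times2$ matrices. There are a finitely generated unital algebra $Z$ of scalar matrices with polynomial entries, and an ideal $\fz\subseteq Z$, such that:
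\begin{enumerate}
\item $ZG$ is a finite $Z$-module;
\item $\fz$ is contained in the commutator ideal of $G$;
\item no surjection $G\to M_2(k)$ kills $\fz$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:blocks}
Let $a$ be large.
\begin{enumerate}
\item If $b,c\neq a$, then $e_bB^1e_aB^1e_c=0$.
\item If $b\notin\{0,a,c\}$, then $e_aB^1e_bB^1e_c=e_cB^1e_bB^1e_a=0$.
\item If $c\ne a$ is large, then $e_aB^1e_c=0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:deep}
Let $I\supseteq T$ be a recursively enumerable ideal of $F$. There are an integer $m\geq 1$ and an algorithm that decides, for $w\in\fc^m$, whether $w\in I$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
In every characteristic there is a multilinear polynomial $\zeta$, alternating in its first four variables, whose values on $M_2(k)$ are scalar and not all zero \cite[Section 1.4]{Rowen}. Let $\fz'$ be the span of its values on $G$. Being alternating, $\zeta$ vanishes on commutative algebras, so $\fz'$ lies in the commutator ideal. Let $\chi_w$ be the characteristic polynomial of $w\in G$. Left multiplication by $w$ on $2\times 2$ matrices has characteristic polynomial $\chi_w^2$, so
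\[
\zeta\bigl((\lambda-w)u_1,\dots,(\lambda-w)u_4,u_5,\dots\bigr)=\chi_w(\lambda)^2\,\zeta(u_1,u_2,\dots).
\]
Hence $\fz'$ is stable under multiplication by the coefficients of $\chi_w^2$.

By Shirshov's height theorem (see \cite{KKR}), $G$ is spanned by products of a bounded number of powers of finitely many words $w$. Let $Z'$ be generated by the coefficients of $\chi_w^2$ for these words. Each such $w$ is integral over $Z'$, so $Z'G$ is a finite $Z'$-module. Let $Z$ be the algebra of scalar matrices in $Z'G$, which is finite over $Z'$, and let $\fz=Z\fz'$. Then (1) holds. Part (2) follows from $\fz\subseteq GZ'\fz'=G\fz'$. Part (3) holds because $\zeta$ does not vanish on $M_2(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Write $e_a=e_a'+e_a''$ as a sum of diagonal matrix units. Each summand generates $B_a$ as an ideal of $B_a$. All three parts are instances of Proposition~\ref{prop:idem}(1). For (1), use the pair $e_a',e_a''$. For (2), use the pair $e_a'',e_b$ in both orders, with $e_a'$ at one end. At the other end put $e_c$ if $c\neq a$, and $e_a'$ if $c=a$. For (3), use the pair $e_a'',e_c''$, with $e_a'$ and $e_c'$ at the ends. Multiplying on the outside by matrix units gives the stated equalities.
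\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
Let $\cO$ be the ring of polynomial functions on $B^n$. Let $\rho:F\to B^1\otimes\cO$ be evaluation at the generic elements, so that $\ker\rho=T$. Write
\[
\rho(x_j)=\sum_aX_{a,j}+X'_j,\qquad X_{a,j}\in B_a\otimes\cO_a,\quad X_j'\in J\otimes\cO.
\]
Here $\cO_a$ is generated by the coordinates on $B_a^n$ for $a\geq1$, while $\cO_0=k$ and $X_{0,j}=0$. Let $G_a$ be the algebra generated by $e_a$ and the $X_{a,j}$. For large $a$, take $\fz_a\subseteq Z_a\subseteq\cO_a$ from Lemma~\ref{lem:trace}. For small $a$, put $Z_a=\cO_a$ and $\fz_a=0$. Define
\[
Z=Z_0Z_1\cdots Z_s\subseteq\cO,\qquad\fz=\sum_a\fz_aZ,\qquad A=Z\rho(F).
\]
Every element of $\rho(F)$ is a sum of products of fewer than $\nu$ factors $X'_j$, with elements of $\bigoplus G_a$ before, between and after them. So $A$ is contained in a finite $Z$-module, and is itself finite over $Z$.

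\emph{Step 1: for every $m$, some power of $\fc$ is mapped by $\rho$ into $\fz^mA$.} The algebra $A/\fz^mA$ is finite over a finitely generated commutative algebra. Thus its Jacobson radical is nilpotent and its primitive quotients have the form $M_d(k)$. It is enough to show that $d=1$ for each of them. The kernels of the projections $A\to ZG_a$ have nilpotent intersection, so the map to $M_d(k)$ factors through some $ZG_a$. It sends $Z$ to scalars and kills $\fz$. It therefore restricts to a surjection $G_a\to M_d(k)$ that kills $\fz_a$. If $d>1$, then $a$ is large, and $d=2$ because $G_a$ satisfies $s_4=0$. This contradicts Lemma~\ref{lem:trace}(3).

\emph{Step 2: a filtration.} Let $\fb_0$ be the ideal of $B^1$ generated by the $e_a$ with $a$ large. Then $\rho(\fc^\nu)\subseteq\fb_0\otimes\cO$. Choose ideals $\fb_0\supset\dots\supset\fb_t=0$ such that each $Q_i=\fb_i/\fb_{i+1}$ is a simple bimodule. Put $F_i=\rho^{-1}(\fb_i\otimes\cO)$, and let
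\[
\sigma_i:F_i\to Q_i\otimes\cO
\]
be the induced map. Its kernel is $F_{i+1}$. Put $U_i=\sigma_i(I\cap F_i)$.

The bimodule $Q_i$ is killed by $J$ on both sides, and $Q_i=e_aQ_ie_c$ for a unique pair $a,c$. By Lemma~\ref{lem:blocks}(1), one of $a,c$ is large. By symmetry we assume that $a$ is. By Lemma~\ref{lem:blocks}(3), either $c=a$ or $c$ is small. Let $\pi:\cO\to\cO$ set to zero the variables of $\cO_b$ for all $b\notin\{a,c\}$. For $w\in F_i$, the element $\sigma_i(w)$ is the class of $e_a\rho(w)e_c$. By Lemma~\ref{lem:blocks}(2), it is fixed by $\pi$.

\emph{Step 3: for every $m\geq1$ there is $m'\ge m$ with the following property. If $w\in\fc^{m'}\cap F_i$ and $\sigma_i(w)\in ZU_i$, then $w-w'\in\fc^m\cap F_{i+1}$ for some $w'\in I$.} Let $A_i=A\cap(\fb_i\otimes\cO)$, and let $Y_i$ be its image in $Q_i\otimes\cO$. Apply the Artin--Rees lemma to the inclusions of finite $Z$-modules $A_i\subseteq A$ and $ZU_i\subseteq Y_i$. Together with Step 1, it gives $\sigma_i(w)\in\fz^mU_i$ once $m'$ is large enough, independently of $w$. Since $\pi$ fixes $\sigma_i(w)$ and $U_i$,
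\[
\sigma_i(w)\in\pi(\fz)^mU_i=\fz_a^mZ_cU_i=\fz_a^mU_i.
\]
The last equality is clear if $c=a$. If $c$ is small, it holds because $Z_c$ acts on $Q_i\otimes\cO$ by right multiplications by elements of $F$. By Lemma~\ref{lem:trace}(2), the elements of $\fz_a$ act by left multiplications by elements of $\fc$. So $\sigma_i(w)=\sigma_i(w')$ for some $w'\in\fc^m(I\cap F_i)$, as required.

\emph{Step 4: the algorithm.} Put $m_t=\nu$. For $i=t-1,\dots,0$, let $m_i$ be the integer that Step 3 gives for $m=m_{i+1}$. Note that $\fc^{m_0}\subseteq F_0$. Given $w\in\fc^{m_i}\cap F_i$, use Lemma~\ref{lem:elim} to decide whether $\sigma_i(w)$ lies in the finite $Z$-submodule $ZU_i$ of $Q_i\otimes\cO$. If it does not, then $w\notin I$. If it does, search for $w'\in I$ with $w-w'\in\fc^{m_{i+1}}\cap F_{i+1}$, and continue with $w-w'$. If all $t$ tests succeed, we arrive in $F_t=T\subseteq I$. This proves the proposition with $m=m_0$.
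\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finitely presented algebra that belongs to $\V$ is finitely presented in $\V$, so $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:unsolvable} below.

Assume (3), and let $I$ be as in \eqref{eq:I}. Some identity of $\V$ fails in $W$. By Theorem~\ref{thm:Kemer}, $T$ is the ideal of identities in $n$ variables of a finite dimensional algebra $B\in\V$. The field $k$ has a computable embedding in a computable algebraic closure $\bar k$ \cite{Rabin}. The same identity holds in $B\otimes\bar k$ and fails in $W\otimes\bar k$. Moreover, $T\otimes\bar k$ is the ideal of identities of $B\otimes\bar k$, and $I=F\cap(I\otimes\bar k)$. So we may assume that $k=\bar k$.

Take $m$ from Proposition~\ref{prop:deep}. The ideal $T+\fc^m$ is stable under the endomorphisms of $F_+$. Applying Theorem~\ref{thm:Kemer} to $F_+/(T+\fc^m)$, we find a finite dimensional $B'\in\var B$ whose ideal of identities in $n$ variables is $T+\fc^m$. It satisfies $[x,y]^m=0$, so it is commutative modulo its radical. By Theorem~\ref{thm:nil}, the ideal $I+\fc^m$ is recursive.

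Given $w\in F$, first decide whether $w\in I+\fc^m$. If not, then $w\notin I$. Otherwise, search for $w'\in I$ with $w-w'\in\fc^m$, and apply Proposition~\ref{prop:deep} to $w-w'$.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with the algebras that have unsolvable word problem. The two encodings below follow the methods of \cite{MSK,SK,Sapir}, which are surveyed in \cite{KS}.

\begin{lemma}\label{lem:Delta}
Let $A$ be a finitely presented unital algebra that satisfies the unital identities of $W_\circ$. Let $M$ be a finitely presented right $A$-module and $M'$ a finitely presented left $A$-module. Then
\[
\Delta=\begin{pmatrix}0&M&M\otimes_AM'\\0&A&M'\\0&0&0\end{pmatrix}
\]
is a finitely presented associative algebra, and $\Delta\in\var W$.
\end{lemma}

\begin{proof}
The second claim is Lemma~\ref{lem:idW}. For the first, take as generators the unit $e$ of $A$, generators of $A$, and generators $u_i$ of $M$ and $v_j$ of $M'$. Impose the relations of $A$ with $e$ as its unit, the relations of the two modules, and
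\[
u_ie=u_i,\qquad ev_j=v_j,\qquad eu_i=v_je=v_ju_i=0.
\]
In a nonzero word, a letter $u_i$ can only come first and a letter $v_j$ can only come last. So the algebra with this presentation is spanned by the natural images of $A$, $M$, $M'$ and $M\otimes_AM'$. Its surjection onto $\Delta$ is therefore an isomorphism.
\end{proof}

\begin{proposition}\label{prop:unsolvable}
The variety $\var W$ contains a finitely presented associative algebra with unsolvable word problem.
\end{proposition}

\begin{proof}
It suffices to find $A,M,M'$ as in Lemma~\ref{lem:Delta} for which vanishing in $M\otimes_AM'$ is undecidable.

Suppose that $\operatorname{char}k=0$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $P$ for which the set
\[
\Omega=\{a\in\mathbb N:P(a,a_1,\dots,a_m)=0\text{ for some }a_1,\dots,a_m\in\mathbb N\}
\]
is not recursive. Consider the following system, with unknowns $u,v_i\in k[x]=k[x_0,\dots,x_m]$:
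\[
P(x_0\partial_0,\dots,x_m\partial_m)u=0,\qquad u-\sum_{i=1}^m(x_i-1)v_i=x_0^a.
\]
The first equation says that the exponent of every monomial in $u$ is a zero of $P$. The second can be solved for the $v_i$ exactly when $u(x_0,1,\dots,1)=x_0^a$. So the system is solvable if and only if $a\in\Omega$. Adding derivatives of $u$ as unknowns, we rewrite it as $\mathcal D\mathbf u=\mathbf g_a$. Here $\mathcal D=\Theta+\sum\Theta_i\partial_i$, the matrices $\Theta,\Theta_i$ over $k[x]$ do not depend on $a$, and the only nonzero entry of $\mathbf g_a$ is $x_0^a$.

Let $A$ have generators $x_0,\dots,x_m$, $p_0,\dots,p_m$ and $\hbar$. The relations say that $\hbar$ is central and
\[
\hbar^2=0,\qquad[x_i,x_j]=[p_i,p_j]=0,\qquad[p_i,x_j]=\delta_{ij}\hbar.
\]
All commutators lie in $\hbar A$, which is central and has square zero. Hence $A$ satisfies all proper multilinear polynomials of degree at least $3$, and so all unital identities of $W_\circ$. Let $M'=A/\sum Ap_i$. This is $k[x,\hbar]/(\hbar^2)$, with $p_i$ acting as $\hbar\partial_i$. Let $M$ be the cokernel of the map of free right modules with matrix $\hbar\Theta+\sum\Theta_ip_i$. Then $M\otimes_AM'$ is the cokernel of $\hbar\mathcal D$ acting on vectors over $M'$. The class of $\hbar\mathbf g_a$ vanishes if and only if $a\in\Omega$.

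Suppose now that $\operatorname{char}k>0$. By \cite{Minsky}, there is a deterministic machine with two counters for which halting from a given configuration is undecidable. We may assume that it empties both counters before entering its halting state $q_0$. Every other state $q$ carries one instruction, of one of two kinds. The first kind increases a counter and passes to a state $q'$. The second kind decreases a counter and passes to $q'$ if that counter is positive, and passes to a state $q''$ otherwise.

Write configurations as $s^at^bq$. Let $Y$ be the $k[s,t]$-module generated by the states, with a relation $q=sq'$ for each increase of the first counter and $sq=q'$ for each decrease, and likewise with $t$ for the second counter. Put
\[
A=\begin{pmatrix}k[s]&Y\\0&k[t]\end{pmatrix}.
\]
This algebra is finitely presented. It is a quotient of a unital subalgebra of a finite power of $UT_2\otimes k[s,t]$, so it satisfies the unital identities of $W_\circ$. Inside $Y$, let $\mathfrak r=\sum k[t](q-q'')$, summed over the instructions of the second kind for the first counter. Let $\mathfrak l=\sum k[s](q-q'')$, summed over those for the second counter. These are a finitely generated right ideal and a finitely generated left ideal of $A$. For $M=A/\mathfrak r$ and $M'=A/\mathfrak l$,
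\[
M\otimes_AM'=A/(\mathfrak r+\mathfrak l)\supseteq Y/(\mathfrak r+\mathfrak l).
\]
The last space has as a basis the connected components of the graph that joins each configuration to its successor. Since the machine is deterministic, $s^at^bq=q_0$ in this space if and only if the machine halts from $s^at^bq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We use Theorem~\ref{thm:main} and Lemma~\ref{lem:idW} throughout.

(1) The case $m=1$ is trivial. For $f=s_m$ with $m\geq2$, we have $f_{ii}=0$, and $f_{ij}$ is $\pm s_{m-2}$ in the remaining variables when $i\ne j$. None of $s_0=1,s_1,s_2,s_3$ vanishes on $W_\circ$, since $W_\circ$ is noncommutative and $s_3(1,x,y)=[x,y]$. On the other hand, $s_4$ is a sum of products of two commutators. So $s_4$ and all higher standard polynomials vanish on $W_\circ$.

(2) The algebra $M_2(k)$ satisfies $s_4=0$. The algebra $UT_3$ satisfies $f=[x_1,x_2][x_3,x_4][x_5,x_6]$, and $f_{16}=x_2[x_3,x_4]x_5$ does not vanish on $W_\circ$. So neither generates a variety containing $W$. The conclusion of Proposition~\ref{prop:idem}(1) fails in $M_3(k)$ for the pair $e_{11},e_{22}$, and in $UT_4$ for the pair $e_{22},e_{33}$. So both generate varieties containing $W$. The other sizes follow by inclusion.

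(3) A noncommutative unital algebra has no nonzero unital identity of degree at most $2$. The algebra $UT_2$ has none of degree at most $3$, as one sees by evaluating a multilinear consequence of degree $3$ at $e_{11},e_{12},e_{22}$. So the nonzero identities of $W$ have degree at least $5$ in characteristic zero, and at least $6$ in positive characteristic. These degrees are attained by $x[[y,z],t]v$ and $x[y,z][t,u]v$, respectively.

(4) Evaluate the given identities at generic elements of $W$. The word problem is solvable if and only if one of the values is nonzero.
\end{proof}

\end{document}
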